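\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H_1}
\newcommand{\M}{\mathcal M}
\newcommand{\vv}{\mathbf v}
\newcommand{\sD}{\sqrt{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Global solutions of the energy-critical wave equation\\ on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{{\em Keywords:} semilinear wave equation, critical exponent, dispersive inequalities, scattering, Heisenberg group.

{\em Mathematics Subject Classification}: 35L71, 35R03, 35B40, 43A80.}

\begin{abstract}
We prove that the energy-critical wave equation related to the Kohn-Laplacian on the three-dimensional Heisenberg group has a global solution for all small, regular, compactly supported data. The same holds for every higher power. The critical nonlinearity is cubic and free waves decay only like $|t|^{-1/2}$, so the problem lies beyond the Strichartz inequalities of Bahouri, G\'erard and Xu. We also decide when these solutions scatter: all of them do for $|u|^3$ and for higher powers, and no nonzero one does for $\pm u^3$. The main tool is a dispersive inequality in a Morrey space, whose leading constant is almost conserved by the nonlinear flow.
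\end{abstract}

\section{Introduction}

This paper is devoted to the global solvability of the Cauchy problem
\begin{equation}\label{cau}
\begin{cases}
\partial_t^2u+\Delta u=F(u),\\
u(0)=u_0,\quad \partial_tu(0)=u_1,
\end{cases}
\end{equation}
for a real function $u$ on $\R\times\HH$. Here $\HH$ is the Heisenberg group of topological dimension $3$ and homogeneous dimension $4$, and $\Delta$ is the positive Kohn-Laplacian (see Section~\ref{not}). The models are $F(u)=\pm|u|^{p-1}u$ and $F(u)=|u|^p$. For $p=3$ the dilations which preserve the equation also preserve the energy, so this is the energy-critical case.

On $\R^4$ small solutions of the cubic equation are global and scatter, thanks to the Strichartz inequality in $L^3_tL^6_x$ (see \cite{P}). Waves on $\HH$ disperse much less. In \cite{BGX}, Bahouri, G\'erard and Xu showed that the optimal rate of decay is $|t|^{-1/2}$, and they obtained estimates in $L^q_tL^r_x$ for finite energy solutions when $q\geq7$. In \cite{FMV}, Furioli, Melzi and Veneruso treated the full Laplacian and reached $q\geq5$. Further linear estimates are in \cite{BBG}, \cite{BFG}, \cite{SY}. With this rate of decay, the usual contraction argument based on Strichartz inequalities gives global small solutions for $p\geq5$, and the $L^{r'}$--$L^r$ iteration of Strauss \cite{S} requires $p>(3+\sqrt{17})/2$. The nonlinear results on the Heisenberg group that we know of concern damped equations (\cite{GP}, \cite{RT}, \cite{Zu}), local existence (\cite{BG}), or non-existence, which on $\HH$ is proved for $|u|^p$ with $p\leq5/3$ (\cite{PV}). To our knowledge, global existence for the energy-critical equation was open even for small data in $C_c^\infty$. The obstacle is that the potential $F'(u)$ has size $1/t$, so no loss at all is allowed in the decay of $u$.

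Our first result is the dispersive inequality which overcomes this obstacle. It involves three norms, defined in Section~\ref{LP}: a Morrey norm $\M$, a strong norm $\Sigma$, and a weaker norm $Z$ which measures the largest density of energy travelling with a given velocity along the centre of the group.

\begin{prop}\label{Disp}
There exists $C>0$ such that for $g\in\Sigma$ and $t\geq2$
\[
\|e^{-it\sD}g\|_{\M}\leq C\,t^{-1/2}\left(\|g\|_Z+t^{-1/100}\|g\|_\Sigma\right).
\]
\end{prop}

Along the nonlinear flow the norm $\Sigma$ may grow slowly, but the norm $Z$ will be shown to stay bounded. This gives the main theorem.

\begin{theo}\label{global}
Let $F\in C^2(\R)$ be real, with $F(0)=0$ and $|F'(u)|\leq C_Fu^2$ for $|u|\leq1$. Let $\mathcal K\subset\HH$ be compact. There exist $\eps_0,C>0$ with the following property. If $u_0,u_1$ are real, supported in $\mathcal K$, and
\[
\eps:=\|u_0\|_{H^3}+\|u_1\|_{H^2}\leq\eps_0,
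\]
then \eqref{cau} has a unique solution $u\in C(\R;H^3)\cap C^1(\R;H^2)$. Moreover
\[
\|u(t)\|_\M\leq C\eps(1+|t|)^{-\frac12},\qquad
\|u(t)\|_{L^r}\leq C\eps(1+|t|)^{-\frac12+\frac1r+C\eps^2},\quad 4\leq r\leq\infty.
\]
\end{theo}

Theorem~\ref{global} applies to both models for every $p\geq3$. It requires no symmetry of the data and no sign of $F$. We say that $u$ \emph{scatters} if there is a finite energy solution $u_+$ of the free equation such that $(u-u_+,\partial_t(u-u_+))\to0$ in $\dot H^1\times L^2$ as $t\to+\infty$.

\begin{theo}\label{scat}
Assume in addition that $F(u)=a\,u^3+b\,|u|^3+O(|u|^{3+\mu})$ as $u\to0$, for some $a,b\in\R$ and $\mu>0$. If $\eps_0$ is small enough, a nonzero solution given by Theorem~\ref{global} scatters if and only if $a=0$.
\end{theo}

So the range $p>3$ is sharp for the scattering of small solutions with $F(u)=\pm|u|^{p-1}u$. It also follows that the Euclidean theory of the critical equation has no analogue on $\HH$, even for short times.

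\begin{coro}\label{nostr}
Let $F(u)=\pm u^3$ and $T,\eta>0$. The norm $\|u\|_{L^3([0,T];L^6)}$ is unbounded on the set of global solutions of \eqref{cau} with data in $C_c^\infty$ and $\|u_0\|_{\dot H^1}+\|u_1\|_{L^2}\leq\eta$.
\end{coro}

Our starting point is the method of \cite{BGX} in the form given to it in \cite{FMV}. There each Laguerre mode of the wave is an oscillatory integral in one variable. On $\HH$ the sum over the modes is controlled in \cite{FMV} by deciding, for each value of the ratio $s/t$ between the central variable and time, which modes have a stationary phase. We keep the contribution of the stationary points instead of estimating it. Its size on the ray $s=vt$ is governed by the energy with velocity $v$, and this quantity is almost conserved.

Several other ideas are borrowed. Commuting vector fields are due to Klainerman \cite{K}. The use of a slowly growing norm together with a bounded one comes from the work of Hayashi and Naumkin \cite{HN} on the cubic Schr\"odinger equation on the line. Our norm $Z$ is modelled on the one used by Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} in waveguides. The test function argument against scattering goes back to Glassey \cite{Gl}. The role of the resonant part of a homogeneous nonlinearity was brought out, for Schr\"odinger equations, by Masaki and Miyazaki \cite{MM}. The questions that we leave open are listed at the end of Section~\ref{sharp}.

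\section{Notation and preliminaries}\label{not}

We write $A\lesssim B$ if $A\leq CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. In Sections~\ref{glob} and~\ref{sharp} the constants may depend on $F$ and $\mathcal K$. The norm of $L^r$ is $\|\cdot\|_r$, and the scalar product of $L^2$ is linear in its first argument. For the facts recalled in this section, see \cite{Fo}, \cite{T}.

The group $\HH$ is $\R^2\times\R$ with the product
\[
(x,s)(x',s')=\left(x+x',\,s+s'+\tfrac12(x_1x_2'-x_2x_1')\right).
\]
We put $X_1=\partial_{x_1}-\frac{x_2}2\partial_s$, $X_2=\partial_{x_2}+\frac{x_1}2\partial_s$, so that $[X_1,X_2]=\partial_s$, and $\Delta=-X_1^2-X_2^2$. The dilations $\delta_\lambda(x,s)=(\lambda x,\lambda^2s)$ and the rotations are generated by
\[
\Gamma_0=x\cdot\nabla_x+2s\partial_s,\qquad\Omega=x_1\partial_{x_2}-x_2\partial_{x_1}.
\]
Balls refer to the left-invariant distance defined by $|(x,s)|=(|x|^4+16s^2)^{1/4}$. A ball $B$ of centre $(x_0,s_0)$ and radius $r$ has measure $\sim r^4$. It meets each vertical line in a segment of length at most $r^2$, and
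\begin{equation}\label{ball}
|x-x_0|\leq r,\qquad|s-s_0|\leq r^2+r|x_0|,\qquad(x,s)\in B.
\end{equation}

We set $\|g\|_{\dot H^\sigma}=\|\Delta^{\sigma/2}g\|_2$ and $\|g\|_{H^k}=\|(1+\Delta)^{k/2}g\|_2$. The space $H^k$ consists of the functions whose derivatives of order at most $k$ along $X_1,X_2$ are in $L^2$. We have $H^3\subset L^\infty$ and $\dot H^\sigma\subset L^{4/(2-\sigma)}$ for $0\leq\sigma<2$. By duality, compactly supported $L^2$ functions belong to $\dot H^{-\sigma}$ for these $\sigma$. If $0<\sigma<2$, the operator $\Delta^{-\sigma}$ is the convolution with a positive kernel bounded by $C|\cdot|^{2\sigma-4}$.

The local theory of \eqref{cau} is elementary. An integration by parts gives $\|X_iu\|_4^2\lesssim\|u\|_\infty\|X_i^2u\|_2$, whence $\|F(u)\|_{H^2}\leq C(\|u\|_\infty)\|u\|_{H^2}$. So the Picard iteration, performed in a ball of $C([0,T];H^3)$ with the distance of $C([0,T];L^2)$, gives a unique local solution in $CH^3\cap C^1H^2$. This solution can be continued as long as $\|u(t)\|_\infty$ is bounded. By finite speed of propagation \cite{Me}, it has compact support on bounded time intervals.

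For $g\in L^2(\HH)$, $\nu\neq0$ and $y\in\R^2$ we define
\[
G(\nu,y)=\int_\R g(y/|\nu|,s)\,e^{-i\nu|\nu|s}\,ds .
\]
Norms of $G(\nu)=G(\nu,\cdot)$ are taken on $\R^2$. The inversion and Plancherel formulas read
\begin{equation}\label{inv}
g(x,s)=\frac1\pi\int_\R e^{i\nu|\nu|s}G(\nu,|\nu|x)\,|\nu|\,d\nu,\qquad
\|g\|_2^2=\frac1\pi\int_\R\|G(\nu)\|_2^2\,\frac{d\nu}{|\nu|}.
\end{equation}
This transform commutes with $\Omega$. It turns $\partial_s$ into $i\nu|\nu|$, $\Gamma_0$ into $-\nu\partial_\nu-2$, and $\Delta$ into $\nu^2\mathcal H_\pm$ for $\pm\nu>0$, where
\[
\mathcal H_\pm=-\partial_{y_1}^2-\partial_{y_2}^2+\tfrac14|y|^2\mp i\Omega .
\]
The spectrum of $\mathcal H_\pm$ consists of the odd positive integers. \emph{The letter $j$ always denotes such an integer.} The projection on the eigenspace $E_j^\pm$ is given by a Laguerre kernel, which equals $1/2\pi$ on the diagonal. The space $E_j^\pm$ has an orthogonal basis of functions $e_l(r)e^{il\theta}$ with distinct $l\in\Z$, where $(r,\theta)$ are polar coordinates and $e_l$ is a real polynomial times a Gaussian. We write $G=\sum_jG_j$ and $g=\sum_jg_j$ for the corresponding decompositions, which commute with all the operators above.

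\begin{lem}\label{landau}
If $\Phi\in E_j^\pm$, then
\begin{enumerate}[(i)]
\item $\|\Phi\|_q\leq\|\Phi\|_2$ for $2\leq q\leq\infty$;
\item $\||y|\Phi\|_2^2\leq4j\|\Phi\|_2^2+4\langle|\Omega|\Phi,\Phi\rangle$;
\item $\|y\cdot\nabla\Phi\|_\infty\lesssim j^{1/2}(\|\Phi\|_2+\|\Omega\Phi\|_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The value of the kernel on the diagonal gives (i), and the identity $\langle\mathcal H_\pm\Phi,\Phi\rangle=j\|\Phi\|_2^2$ gives (ii). For (iii) we may take the sign $+$. Let $e=e_l$ be normalised by $\int e^2r\,dr=1$, and let $D=r\partial_r$. The eigenvalue equation is
\[
D^2e=qe,\qquad q=(l+r^2/2)^2-jr^2 .
\]
Hence $((De)^2-qe^2)'=-q'e^2$. The function $|De|$ vanishes at $0$ and at infinity, and $qe=0$ where it attains its maximum. So
\[
\max(De)^2\leq\int_0^\infty|q'|e^2\,dr\leq2\int_0^\infty\left(|l+r^2/2|+j\right)e^2r\,dr .
\]
The equation gives $\int(l/r+r/2)^2e^2r\,dr\leq j$, and (ii) gives $\int r^2e^2r\,dr\leq4(j+|l|)$. By the Cauchy--Schwarz inequality, $\max|De|\lesssim j^{1/2}(1+|l|)^{1/4}$. We sum over $l$, using the Cauchy--Schwarz inequality again and $\sum_l(1+|l|)^{-3/2}<\infty$.
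\end{proof}

\section{Littlewood--Paley decompositions and function spaces}\label{LP}

The letter $N$ ranges over $2^\Z$. Fix a non-negative $\varphi\in C^\infty(\R)$ supported in $[\frac12,2]$, with $\sum_N\varphi(\tau/N)=1$ for $\tau>0$. We put $g_N=\varphi(\sD/N)g$ and $g_{N,j}=\varphi(\sD/N)g_j$. The transform $G_{N,j}$ of $g_{N,j}$ is supported where $\frac12\leq|\nu|\sqrt j/N\leq2$.

The space $\Sigma$ consists of the $g\in L^2$ for which the norm
\[
\|g\|_\Sigma=\sum_{\sigma\in\{\frac12,\frac78\}}\ \sum_{Y\in\{1,\,\Gamma_0,\,\Omega,\,\partial_s,\,\sD\}}\|Yg\|_{\dot H^\sigma}
\]
is finite. To $g\in\Sigma$ we attach the numbers
\[
\beta_{N,j}=\|g_{N,j}\|_2,\quad
\alpha_{N,j}=\beta_{N,j}+\|\Gamma_0g_{N,j}\|_2+\|\Omega g_{N,j}\|_2,\quad
\gamma_{N,j}=N\alpha_{N,j}^{3/4}\beta_{N,j}^{1/4},
\]
and we denote their $\ell^2$ norms in $j$ by $\beta_N,\alpha_N,\gamma_N$. If $\|g\|_\Sigma\leq1$, then
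\begin{equation}\label{abc}
\begin{gathered}
\alpha_N\lesssim\min\{N^{-\frac12},N^{-\frac78}\},\qquad
\beta_N\lesssim\min\{N^{-\frac12},N^{-\frac{15}8}\},\\
\gamma_N\leq N\alpha_N^{3/4}\beta_N^{1/4}\lesssim\min\{N^{\frac12},N^{-\frac18}\}.
\end{gathered}
\end{equation}
Since $|\partial_s|$ has size $N^2/j$ on $g_{N,j}$, we also have
\begin{equation}\label{btilde}
\Big(\sum_j(1+N/j)^2\beta_{N,j}^2\Big)^{1/2}\lesssim N^{-\frac{15}8}.
\end{equation}

The component $(\nu,j)$ of a wave moves along the centre with velocity $v=\sqrt j/(2\nu)$. For a function $\chi$ on $\R\setminus\{0\}$, let $\chi(\vv)$ be the operator which multiplies $G_j(\nu)$ by $\chi(\sqrt j/(2\nu))$. For $v\neq0$ we set
\[
\rho_j[g](v)=|\nu|\sqrt j\,\|G_j(\nu)\|_2\ \Big|_{\nu=\sqrt j/(2v)},\qquad
\rho[g]=\Big(\sum_j\rho_j[g]^2\Big)^{1/2},
\]
and $\|g\|_Z=\sup_v\rho[g](v)$. By \eqref{inv},
\begin{equation}\label{dens}
\pi\,\langle\chi(\vv)\sD g,\sD g\rangle=\int_\R\chi(v)\,\rho[g](v)^2\,\frac{dv}{|v|}.
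\end{equation}
So $\rho[g]^2$ is the density of the energy with respect to the velocity.

\begin{lem}\label{trace}
Let $g\in\Sigma$.
\begin{enumerate}[(i)]
\item For all $\nu$ we have $\|G_{N,j}(\nu)\|_2\lesssim(\alpha_{N,j}\beta_{N,j})^{1/2}$ and $\||y|G_{N,j}(\nu)\|_2\lesssim j^{1/2}\alpha_{N,j}$.
\item For all $x$, the function $\phi(\nu)=G_{N,j}(\nu,|\nu|x)$ satisfies
\[
\|\phi\|_{L^2(d\nu/|\nu|)}\lesssim\beta_{N,j},\qquad\|\nu\phi'\|_{L^2(d\nu/|\nu|)}\lesssim j^{1/2}\alpha_{N,j}.
\]
\item We have $\|g\|_Z\lesssim\|g\|_\Sigma$ and, if $vv'>0$,
\[
|\rho[g](v)^2-\rho[g](v')^2|\lesssim|\log(v/v')|^{1/4}\|g\|_\Sigma^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The first estimate in (i) is the inequality $\|f\|_\infty^2\leq2\|f\|_2\|f'\|_2$ in the variable $\log|\nu|$. If we apply this inequality to each angular mode and sum, we get $\langle|\Omega|G_{N,j}(\nu),G_{N,j}(\nu)\rangle\lesssim\alpha_{N,j}^2$. Lemma~\ref{landau} (ii) then gives the second estimate.

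For (ii), note that $\nu\phi'$ is the value at $(\nu,|\nu|x)$ of $\nu\partial_\nu G_{N,j}+y\cdot\nabla G_{N,j}$, and that $\nu\partial_\nu G_{N,j}(\nu)\in E_j^\pm$. We conclude by Lemma~\ref{landau} (i) and (iii).

For (iii), regard $\rho[g_N](v)$ as the norm of a vector in $\ell^2_j(L^2_y)$. By (i) this vector is $O(N(\alpha_N\beta_N)^{1/2})$, and hence $O(\gamma_N)$. Its increment between $v$ and $v'$ is $O(N\alpha_N|\log(v/v')|^{1/2})$. The geometric mean of these bounds shows that the increment is $O(\gamma_N|\log(v/v')|^{1/4})$. We sum over $N$ by \eqref{abc}.
\end{proof}

Finally, for a ball $B$ of radius $r$ we put
\[
\|u\|_B=\Big(r^{-2}\int_B|u|^4\Big)^{1/4},\qquad\|u\|_\M=\sup_B\|u\|_B .
\]
By H\"older's inequality, $\|u\|_\M\lesssim\|u\|_8$. The reason for this norm is the following form of the Fefferman--Phong inequality \cite{Fe}. We include a proof, in the spirit of \cite{CF}.

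\begin{lem}\label{FP}
If $0<\sigma<1$ and $|V|\leq|u|^2$, then $\|V\psi\|_{\dot H^{\sigma-1}}\leq C_\sigma\|u\|_\M^2\|\psi\|_{\dot H^\sigma}$.
\end{lem}

\begin{proof}
Let $\|u\|_\M=1$. Put $W=(\mathsf M|u|^4)^{1/2}\geq|V|$, where $\mathsf M$ is the Hardy--Littlewood maximal operator, and fix $2\sigma<q<2$. By the theorem of Coifman and Rochberg \cite{CR}, $\mathsf M(W^q)\lesssim W^q$. On a ball $B$ of radius $r$ we have $W^2\lesssim\mathsf M(|u|^41_{3B})+r^{-2}$. So, by Kolmogorov's inequality, the mean of $W^q$ over $B$ is $O(r^{-q})$.

We split the kernel of $\Delta^{-\sigma}$ into dyadic shells. We use the first of these two facts at distances less than $r$, and the second one at larger distances. This gives
\[
\Delta^{-\sigma}(W^q)\lesssim r^{2\sigma}W^q+r^{2\sigma-q}
\]
for every $r>0$, whence $\Delta^{-\sigma}(W^q)\lesssim W^{q-2\sigma}$. Schur's test with the function $W^{q-\sigma}$ shows that $W^\sigma\Delta^{-\sigma}W^\sigma$ is bounded on $L^2$. Therefore $\|W^\sigma\psi\|_2\lesssim\|\psi\|_{\dot H^\sigma}$. The same holds with $1-\sigma$ in place of $\sigma$, and so $|\int V\psi\psi'|\lesssim\|\psi\|_{\dot H^\sigma}\|\psi'\|_{\dot H^{1-\sigma}}$ for every test function $\psi'$.
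\end{proof}

\section{Dispersive estimates}\label{disp}

Let $U(t)=e^{-it\sD}$. In the variable $\nu$ the phase of each mode is exactly quadratic on each half-line. So the following version of the stationary phase lemma is all that we need.

\begin{lem}\label{fresnel}
Let $\phi\in H^1(\R)$ be supported in $[\frac12,2]$, and let $\tau>0$, $\zeta\in\R$. Put
\[
I=\int e^{i(\zeta\xi^2-\tau\xi)}\phi(\xi)\,d\xi,\qquad
I_0=\sqrt{\pi/\zeta}\;e^{i\pi/4}e^{-i\tau^2/(4\zeta)}\,\phi\Big(\frac\tau{2\zeta}\Big),
\]
with $I_0=0$ if $\zeta\leq0$. Then
\[
|I|\lesssim\tau^{-1/2}\|\phi\|_2^{1/2}\|\phi'\|_2^{1/2},\qquad|I-I_0|\lesssim\tau^{-3/4}\|\phi'\|_2 .
\]
\end{lem}

\begin{proof}
If $\zeta\notin[\tau/8,2\tau]$, then $I_0=0$ and $|2\zeta\xi-\tau|\gtrsim\tau+|\zeta|$ on the support of $\phi$. An integration by parts gives $|I|\lesssim\tau^{-1}\|\phi'\|_2$. Since also $|I|\lesssim\|\phi\|_2\lesssim\|\phi'\|_2$, both estimates follow. If $\zeta\in[\tau/8,2\tau]$, then by Fresnel's formula $I$ is obtained from $I_0$ by replacing $\phi$ with the function whose Fourier transform is $e^{-ik^2/(4\zeta)}\hat\phi(k)$. We conclude by the inequalities
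\[
\|\hat\phi\|_1\lesssim\|\phi\|_2^{1/2}\|\phi'\|_2^{1/2},\qquad
\int\min\{1,k^2/\zeta\}|\hat\phi(k)|\,dk\lesssim\zeta^{-1/4}\|\phi'\|_2 .\qedhere
\]
\end{proof}

The contribution of the stationary point is described by the amplitudes
\[
A_jg(x,v)=\frac{e^{i\pi/4}}{\sqrt{\pi|v|}}\,|\nu|\,G_j(\nu,|\nu|x)\ \Big|_{\nu=\sqrt j/(2v)},
\]
with $A_jg(x,0)=0$. We have $\|A_jg\|_{L^2(dx\,dv)}=\|g_j\|_2$ and $A_j\chi(\vv)g=\chi(v)A_jg$. By Lemma~\ref{landau} (i), $\|A_jg(\cdot,v)\|_{L^4(\R^2)}\lesssim j^{-3/4}\rho_j[g](v)$. As $j^{-3/4}$ is square summable,
\begin{equation}\label{L4}
\sum_j\|A_jg(\cdot,v)\|_{L^4(\R^2)}\lesssim\rho[g](v).
\end{equation}
For fixed $t>0$ we put
\[
m_{N,j}(x,s)=t^{-1/2}A_jg_N(x,s/t),\qquad w_{N,j}(x,s)=e^{-ijt^2/(4|s|)}\,m_{N,j}(x,s).
\]
These functions are supported where $|s|\sim tj/N$.

\begin{lem}\label{mode}
Write $\alpha,\beta,\gamma$ for $\alpha_{N,j},\beta_{N,j},\gamma_{N,j}$. For $t>0$ and $0\leq k\leq2$ we have
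\begin{align}
\|U(t)g_{N,j}\|_\infty&\lesssim\min\{N^2j^{-1}\beta,\ t^{-\frac12}N^{\frac32}j^{-\frac34}(\alpha\beta)^{\frac12}\},\label{m1}\\
\|U(t)g_{N,j}-w_{N,j}\|_\infty&\lesssim t^{-\frac34}N^{\frac54}j^{-\frac12}\alpha,\label{m2}\\
\|m_{N,j}\|_2=\beta,\qquad\|m_{N,j}\|_\infty&\lesssim t^{-\frac12}N^{\frac32}j^{-1}(\alpha\beta)^{\frac12},\label{m3}\\
|m_{N,j}(x,s)-m_{N,j}(x,s')|&\lesssim t^{-1}N^2j^{-1}\alpha\,|s-s'|^{\frac12},\label{m4}\\
\int_{\R^2}|x|^k|m_{N,j}(x,s)|^4\,dx&\lesssim t^{-2}j^{-3}(j/N)^k\gamma^4 .\label{m5}
\end{align}
\end{lem}

\begin{proof}
In \eqref{inv} we treat the two half-lines separately and put $\nu=\pm\nu_0\xi$, where $\nu_0=N/\sqrt j$. Each half-line contributes $\nu_0^2/\pi$ times the integral $I$ of Lemma~\ref{fresnel}, with
\[
\tau=Nt,\qquad\zeta=\pm\nu_0^2s,\qquad\phi(\xi)=\xi\,G_{N,j}(\pm\nu_0\xi,\nu_0\xi x).
\]
The two terms $I_0$ together give $w_{N,j}$. By Lemma~\ref{trace} (ii), $\|\phi\|_2\lesssim\beta$ and $\|\phi'\|_2\lesssim j^{1/2}\alpha$. This proves \eqref{m1} and \eqref{m2}.

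On the support of $m_{N,j}$ we have $|s|^{-1/2}|\nu|\sim t^{-1/2}N^{3/2}j^{-1}$. So \eqref{m3} follows from Lemmas~\ref{landau} (i) and~\ref{trace} (i). Since $|\nu|$ is proportional to $1/|s|$, Lemma~\ref{trace} (ii) gives
\[
\|s\,\partial_sm_{N,j}(x,\cdot)\|_{L^2(ds/|s|)}\lesssim t^{-1/2}N^{3/2}j^{-1/2}\alpha .
\]
As $|s|\sim tj/N$, this means that $\|\partial_sm_{N,j}(x,\cdot)\|_{L^2(ds)}\lesssim t^{-1}N^2j^{-1}\alpha$, whence \eqref{m4}.

Finally, the left side of \eqref{m5} equals $(\pi s)^{-2}|\nu|^{2-k}\int|y|^k|G_{N,j}(\nu,y)|^4dy$. By Lemmas~\ref{landau} (i) and~\ref{trace} (i), the last integral is $O(j^{k/2}\alpha^3\beta)$ for $k=0$ and $k=2$, and hence for $0\leq k\leq2$.
\end{proof}

We now sum over the modes. The principal part of the wave will be
\[
\mathcal A_tg(x,s)=t^{-1/2}P_tg(x,s/t),\qquad
P_tg(x,v)=\sum_{j\leq t^{2/5}}e^{-ijt/(4|v|)}A_jg(x,v).
\]

\begin{prop}\label{asym}
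Let $\|g\|_\Sigma\leq1$.
\begin{enumerate}[(i)]
\item For $t\geq0$ and $4\leq r\leq\infty$ we have $\|U(t)g\|_r\lesssim(1+t)^{-\frac12+\frac1r}$.
\item For $t\geq2$ we have
\[
\|U(t)g-\mathcal A_tg\|_4\lesssim t^{-\frac14-\frac1{100}},\qquad
\|U(t)g-\mathcal A_tg\|_8\lesssim t^{-\frac12-\frac1{100}}.
\]
\item If $t\geq2$, $\chi\in C^1(\R\setminus\{0\})$ and $|\chi|+|v\chi'|\leq\Lambda$, then
\[
\big\|\big(\chi(\vv)-\chi(s/t)\big)U(t)\sD g\big\|_3\lesssim\Lambda\,t^{-\frac15}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) We sum \eqref{m1} over $j$. For $N\leq1$, \eqref{abc} gives $\|U(t)g_N\|_\infty\lesssim(1+t)^{-1/2}N$. For $N\geq1$ we use \eqref{btilde} together with
\[
\sum_j(j+N)^{-2}\lesssim N^{-1},\qquad\sum_jj^{-1/2}(j+N)^{-1}\lesssim N^{-1/2}.
\]
The two bounds in \eqref{m1} then sum to $O(N^{-3/8})$ and $O(t^{-1/2}N^{-1/8})$ respectively. Interpolation with $\|U(t)g_N\|_2\leq\beta_N$ gives
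\begin{equation}\label{dyad}
\begin{aligned}
\|U(t)g_N\|_\infty&\lesssim(1+t)^{-\frac12}\min\{N,N^{-\frac18}\},\\
\|U(t)g_N\|_4&\lesssim(1+t)^{-\frac14}\min\{N^{\frac14},N^{-1}\}.
\end{aligned}
\end{equation}
We sum over $N$ and interpolate again.

(ii) Put $\omega_N=N^{5/4}\alpha_N+N^{3/2}(\alpha_N\beta_N)^{1/2}$. By \eqref{abc}, $\omega_N\lesssim\min\{N^{3/4},N^{3/8}\}$, and the three series
\begin{equation}\label{series}
\sum_N\beta_N^{1/2}\omega_N^{1/2},\qquad\sum_N\beta_N^{1/4}\omega_N^{3/4},\qquad\sum_NN\beta_N^{2/3}\omega_N^{1/3}
\end{equation}
are bounded. By \eqref{m2}, \eqref{m1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{err}
\sum_{j\leq t}\|U(t)g_{N,j}-w_{N,j}\|_\infty+\sum_{j>t}\|U(t)g_{N,j}\|_\infty\lesssim t^{-3/4}(\log t)\,\omega_N .
\end{equation}
We write $U(t)g-\mathcal A_tg=\sum_N(R_N'+R_N'')$, where
\[
R_N'=\sum_{j\leq t^{2/5}}\big(U(t)g_{N,j}-w_{N,j}\big),\qquad R_N''=\sum_{j>t^{2/5}}U(t)g_{N,j}.
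\]
By \eqref{m3} and \eqref{err},
\begin{align*}
\|R_N'\|_2&\lesssim t^{1/5}\beta_N,&\|R_N'\|_\infty&\lesssim t^{-3/4}(\log t)\,\omega_N,\\
\|R_N''\|_2&\leq\beta_N,&\|R_N''\|_\infty&\lesssim t^{-7/10}\omega_N .
\end{align*}
In the last estimate we have bounded the terms $w_{N,j}$ with $t^{2/5}<j\leq t$ by \eqref{m3}. Now interpolate and use \eqref{series}. Up to a logarithm, the terms $R_N'$ contribute $t^{-11/40}$ in $L^4$ and $t^{-41/80}$ in $L^8$. The terms $R_N''$ contribute $t^{-7/20}$ and $t^{-21/40}$.

(iii) Let $D_N=(\chi(\vv)-\chi(s/t))U(t)\sD g_N$. Clearly $\|D_N\|_2\lesssim\Lambda N\beta_N$. The operators $\sD$ and $\chi(\vv)\sD$ multiply the numbers $\alpha_{N,j},\beta_{N,j}$ by at most $CN$ and $C\Lambda N$ respectively. We apply \eqref{err} to both $\sD g$ and $\chi(\vv)\sD g$. The terms $w_{N,j}$ cancel, because $A_j\chi(\vv)=\chi(v)A_j$. Hence $\|D_N\|_\infty\lesssim\Lambda Nt^{-3/4}(\log t)\,\omega_N$. We interpolate and use the third series in \eqref{series}.
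\end{proof}

\begin{proof}[Proof of Proposition~\ref{Disp}]
Let $\|g\|_\Sigma=1$. By Proposition~\ref{asym} (ii) it suffices to estimate $\|\mathcal A_tg\|_B$ for a ball $B$ of centre $(x_0,s_0)$ and radius $r$. Put $d=|x_0|$ and $m_j=\sum_Nm_{N,j}$. Then $|\mathcal A_tg|\leq\sum_j|m_j|$ and, by \eqref{L4},
\begin{equation}\label{slice}
\sup_s\sum_j\|m_j(\cdot,s)\|_{L^4(\R^2)}\lesssim t^{-1/2}\|g\|_Z .
\end{equation}
If $r\geq d/2$, then by \eqref{ball} the variable $s$ ranges on $B$ over an interval of length $O(r^2)$. So \eqref{slice} gives the result.

From now on let $r<d/2$. On $B$ we have $|x|\sim d$, and $s$ ranges over an interval of length $O(rd)$. For $0\leq\theta\leq1$, estimate \eqref{m5} with $k=1+\theta$ and estimate \eqref{m3} give respectively
\begin{align*}
\|m_{N,j}\|_B^4&\lesssim t^{-2}\gamma_{N,j}^4\,(rN)^{-1}(Nd)^{-\theta}j^{\theta-2},\\
\|m_{N,j}\|_B^4&\lesssim t^{-2}\gamma_{N,j}^4\,(rN)^2j^{-4}.
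\end{align*}
Their geometric mean with weights $\frac23$ and $\frac13$ does not involve $r$:
\[
\|m_{N,j}\|_B\lesssim t^{-1/2}\gamma_{N,j}(Nd)^{-\theta/6}j^{-2/3+\theta/6}.
\]
For $\theta\leq\frac12$ we can sum over $j$ and we obtain
\begin{equation}\label{tilt}
\sum_j\|m_{N,j}\|_B\lesssim t^{-1/2}(Nd)^{-\theta/6}\gamma_N .
\end{equation}
If $d\geq t^{1/8}$, we take $\theta=\frac12$ and sum over $N$ by \eqref{abc}. This gives $\|\mathcal A_tg\|_B\lesssim t^{-\frac12-\frac1{96}}$.

It remains to consider $r<d/2$ and $d<t^{1/8}$. We freeze the central variable:
\[
|\mathcal A_tg(x,s)|\leq\sum_j|m_j(x,s_0)|+\sum_N\delta_N(x,s),
\]
where $\delta_N(x,s)=\sum_j|m_{N,j}(x,s)-m_{N,j}(x,s_0)|$. For a function $f$ of $x$ alone, $\|f\|_B\leq\|f\|_{L^4(\R^2)}$. So the first sum is controlled by \eqref{slice}. On $B$ we have $|s-s_0|\leq d^2$, and \eqref{m4} gives $\|\delta_N\|_B\lesssim t^{-1}d^{3/2}N^2\alpha_N$. The sum of these bounds over $N\leq t^{1/8}$ is $O(t^{-43/64})$. For $N>t^{1/8}$ we use \eqref{tilt} with $\theta=0$ and \eqref{m5} with $k=0$. They give $\|\delta_N\|_B\lesssim t^{-1/2}\gamma_N$, and the sum is $O(t^{-\frac12-\frac1{64}})$.
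\end{proof}

\section{Global existence}\label{glob}

Let $u$ be the local solution of \eqref{cau}, with data as in Theorem~\ref{global} and $\eps\leq1$. For a real function $\psi(t)$ put $\Psi[\psi]=\psi+i\Delta^{-1/2}\partial_t\psi$, so that
\begin{equation}\label{half}
(\partial_t+i\sD)\Psi[\psi]=i\Delta^{-1/2}(\partial_t^2+\Delta)\psi .
\end{equation}
The \emph{profile} of $u$ is $g(t)=U(-t)\Psi[u](t)$. It satisfies
\begin{equation}\label{prof}
u=\re U(t)g,\qquad\partial_tu=\im U(t)\sD g,\qquad\partial_t\sD g=iU(-t)F(u).
\end{equation}

\begin{lem}\label{growth}
Suppose that $\|u(t)\|_\infty\leq1$ and $\|u(t)\|_\M\leq\eta(1+t)^{-1/2}$ on $[0,T^*]$, where $\eta\leq1$. Then on this interval
\[
\|g(t)\|_\Sigma\leq C\eps(1+t)^{C\eta^2},
\]
with $C$ independent of $\eta$ and $T^*$.
\end{lem}

\begin{proof}
Put $\Gamma=t\partial_t+\Gamma_0$ and let $\psi$ range over $u,\Gamma u,\Omega u,\partial_su,\partial_tu$. Since $u$ has compact support and $\partial_s=[X_1,X_2]$, each pair $(\psi,\partial_t\psi)$ is continuous in $H^1\times L^2$ and has compact support. So
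\[
E(t)=\sum_\psi\sum_{\sigma\in\{\frac12,\frac78\}}\|\Psi[\psi](t)\|_{\dot H^\sigma}
\]
is finite and continuous, and $E(0)\lesssim\eps$. The function $(\partial_t^2+\Delta)\psi$ equals $F(u)$ for $\psi=u$. It equals $F'(u)\psi+2F(u)$ for $\psi=\Gamma u$, and $F'(u)\psi$ in the other three cases. As $|F'(u)|+|F(u)/u|\lesssim u^2$, Lemma~\ref{FP} gives
\begin{equation}\label{pot}
\|F(u)\|_{\dot H^{\sigma-1}}+\|F'(u)\psi\|_{\dot H^{\sigma-1}}\lesssim\frac{\eta^2}{1+t}\,E(t).
\end{equation}
By \eqref{half} and Gronwall's lemma, $E(t)\lesssim\eps(1+t)^{C\eta^2}$.

To pass to the profile, note that $\Omega$ and $\partial_s$ commute with $\Delta$, while $[\Gamma_0,f(\sD)]=-\sD f'(\sD)$. So $U(t)\Omega g=\Psi[\Omega u]$, $U(t)\partial_sg=\Psi[\partial_su]$ and
\begin{align*}
U(t)\Gamma_0g&=\Psi[\Gamma u]-it\Delta^{-1/2}F(u),\\
U(t)\sD g&=i\Psi[\partial_tu]+\Delta^{-1/2}F(u).
\end{align*}
By \eqref{pot} we conclude that $\|g(t)\|_\Sigma\lesssim E(t)$.
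\end{proof}

The next lemma says that the nonlinearity moves very little energy from one velocity to another. It is here that we use the existence of a conserved energy. Let $\mathcal F(u)=\int_0^uF$.

\begin{lem}\label{ray}
Let $2\leq T\leq T'\leq2T$. Suppose that $\|u(t)\|_\infty\leq1$ and $\|g(t)\|_\Sigma\leq K$ on $[T,T']$. Then
\[
\|g(T')\|_Z^2\leq\|g(T)\|_Z^2+C\,T^{-1/400}(K^2+K^4).
\]
\end{lem}

\begin{proof}
Fix $v_0\neq0$ and put $\ell=T^{-1/100}$. Choose a smooth $\chi\geq0$, supported where $vv_0>0$ and $|\log(v/v_0)|\leq\ell$, such that $\int\chi\,dv/|v|=1$ and $|\chi|+|v\chi'|\lesssim\ell^{-2}$. Put
\[
\mathcal E(t)=\pi\langle\chi(\vv)\sD g(t),\sD g(t)\rangle .
\]
By \eqref{dens} and Lemma~\ref{trace} (iii),
\begin{equation}\label{window}
\mathcal E(T)\leq\|g(T)\|_Z^2,\qquad\rho[g(T')](v_0)^2\leq\mathcal E(T')+C\ell^{1/4}K^2 .
\end{equation}
Let $D=(\chi(\vv)-\chi(s/t))U(t)\sD g(t)$. By \eqref{prof},
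\begin{align*}
\frac{\mathcal E'(t)}{2\pi}&=\int F(u)\,\im\big(\chi(\vv)U(t)\sD g\big)
=\int\chi(s/t)F(u)\,\partial_tu+\int F(u)\im D\\
&=\frac d{dt}\int\chi(s/t)\mathcal F(u)+\frac1t\int(v\chi')(s/t)\,\mathcal F(u)+\int F(u)\im D .
\end{align*}
Proposition~\ref{asym} gives
\begin{gather*}
\|\mathcal F(u)\|_1\lesssim\|u\|_4^4\lesssim t^{-1}K^4,\qquad
\|F(u)\|_{3/2}\lesssim\|u\|_{9/2}^3\lesssim t^{-5/6}K^3,\\
\|D\|_3\lesssim\ell^{-2}t^{-1/5}K .
\end{gather*}
Integrating in time, we obtain
\[
|\mathcal E(T')-\mathcal E(T)|\lesssim\ell^{-2}T^{-1/30}K^4=T^{-1/75}K^4 .
\]
We insert this in \eqref{window} and take the supremum over $v_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
By time reversal we only consider $t\geq0$. Let $A$ be a large constant, and suppose that on $[0,T^*]$
\begin{equation}\label{boot}
\|u(t)\|_\infty\leq1,\qquad\|u(t)\|_\M\leq A\eps(1+t)^{-1/2}.
\end{equation}
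Both norms are continuous in $t$, and \eqref{boot} holds for small $T^*$. In what follows the constants $C$ do not depend on $A$ or $T^*$. If $\eps_0$ is small in terms of $A$, Lemma~\ref{growth} gives
\begin{equation}\label{Sig}
\|g(t)\|_\Sigma\leq C\eps(1+t)^\delta,\qquad\delta=CA^2\eps^2\leq\tfrac1{2000}.
\end{equation}
For $t\leq2$ we have $\|g(t)\|_Z\leq C\eps$ by Lemma~\ref{trace} (iii). For larger $t$ we apply Lemma~\ref{ray} on consecutive dyadic intervals. On $[T,2T]$ the error is at most $C\eps^2T^{-1/400+4\delta}\leq C\eps^2T^{-1/2000}$, which is summable. So
\begin{equation}\label{Zb}
\|g(t)\|_Z\leq C\eps,\qquad0\leq t\leq T^*.
\end{equation}
By \eqref{Sig}, \eqref{Zb} and Proposition~\ref{Disp}, we have $\|u(t)\|_\M\leq C_1\eps(1+t)^{-1/2}$ for $t\geq2$, with $C_1$ independent of $A$. The same holds for $t\leq2$, because $\|u\|_\M\lesssim\|u\|_8\lesssim\|g\|_\Sigma$. By \eqref{Sig} and Proposition~\ref{asym} (i),
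\[
\|u(t)\|_r\leq C\eps(1+t)^{-\frac12+\frac1r+\delta},\qquad4\leq r\leq\infty .
\]
We choose $A\geq2C_1$, and then $\eps_0$ so small that the last estimate gives $\|u(t)\|_\infty\leq\frac12$. Both bounds in \eqref{boot} are then improved by a factor $\frac12$, so they hold on the whole interval of existence. Since $u$ is bounded there, the solution is global.
\end{proof}

\section{About scattering and the sharpness of the exponent}\label{sharp}

Every mode of $\mathcal A_tg$ oscillates like an \emph{odd} power of the single function $e^{-it^2/(4|s|)}$. As a consequence, an even nonlinearity does not resonate with free waves.

\begin{lem}\label{parity}
There exists $c>0$ such that for $g,h\in\Sigma$ and $t\geq2$
\[
\Big|\int|\re U(t)g|^3\,\overline{U(t)h}\,\Big|\lesssim t^{-1-c}\|g\|_\Sigma^3\|h\|_\Sigma .
\]
\end{lem}

\begin{proof}
Let $\|g\|_\Sigma=\|h\|_\Sigma=1$. By Proposition~\ref{asym} (i) we may assume that $t$ is large. Put $\Lambda=t^\theta$, where $\theta>0$ is a small absolute constant. Let $p$ be the sum of the functions $w_{N,j}$ associated with $g$, over $\Lambda^{-1}\leq N\leq\Lambda$ and $j\leq\Lambda$. Let $q$ be the same sum for $h$.

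We first compare $p$ with $U(t)g$ in $L^4$. The discarded values of $N$ contribute $O(t^{-1/4}\Lambda^{-1/4})$, by \eqref{dyad}. The discarded values of $j$ contribute $O(t^{-1/4}\Lambda^{-1/8})$, by \eqref{m1} and the first series in \eqref{series}. The other terms contribute $O(\Lambda^Ct^{-3/8})$, by \eqref{m2} and \eqref{m3}. So, for small $\theta$,
\[
\|U(t)g-p\|_4+\|U(t)h-q\|_4\lesssim t^{-1/4}\Lambda^{-1/8},\qquad\|p\|_4+\|q\|_4\lesssim t^{-1/4}.
\]
Hence it suffices to estimate $J=\int|\re p|^3\,\bar q$.

The functions $p$ and $q$ are supported where $|s|\lesssim\Lambda^2t$. Put $\kappa(s)=s/(1+4\pi|s|/t^2)$, so that
\[
\frac{t^2}{4|\kappa(s)|}=\frac{t^2}{4|s|}+\pi .
\]
The range of $\kappa$ is $\{|s|<t^2/4\pi\}$, which contains the values of $s$ on these supports. If $|s|$ or $|\kappa(s)|$ is $O(\Lambda^2t)$, then $|\kappa(s)-s|\lesssim\Lambda^4$ and $\kappa'(s)=1+O(\Lambda^2/t)$. Since $j$ is odd, the substitution $s\mapsto\kappa(s)$ changes the sign of $e^{-ijt^2/(4|s|)}$. By \eqref{m4} and \eqref{m3}, the function $e(x,s)=p(x,\kappa(s))+p(x,s)$ therefore satisfies $\|e\|_\infty\lesssim\Lambda^Ct^{-1}$ and $\|e\|_2\lesssim\Lambda^C$. So $\|e\|_4\lesssim\Lambda^Ct^{-1/2}$, and the same holds for $q$. Making this substitution in $J$, we obtain $J=-J+O(\Lambda^Ct^{-5/4})$. The lemma follows if $\theta$ is small enough.
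\end{proof}

\begin{proof}[Proof of Theorem~\ref{scat}]
The solution scatters if and only if its profile $g(t)$ converges in $\dot H^1$. Let $h\in\Sigma$ be independent of time. We use \eqref{prof}, and we estimate the term $b|u|^3$ by Lemma~\ref{parity} and the term $O(|u|^{3+\mu})$ by Proposition~\ref{asym} (i). By \eqref{Sig}, if $\eps_0$ is small there is $c>0$, independent of $\eps$, such that for $t\geq2$
\begin{equation}\label{test}
\frac d{dt}\langle\sD g(t),h\rangle=ia\int u^3\,\overline{U(t)h}+O\big(t^{-1-c}\|h\|_\Sigma\big).
\end{equation}

\smallskip
\noindent\textit{The case $a=0$.} Let $2\leq T\leq T'\leq2T$. We take $h=g(T')-g(T)$ and integrate \eqref{test} over $[T,T']$. By \eqref{Sig}, $\|h\|_{\dot H^{1/2}}^2\lesssim T^{-c+\delta}$ and $\|h\|_{\dot H^{3/2}}\lesssim T^\delta$. By interpolation, $\|h\|_{\dot H^1}^4\lesssim T^{-c+3\delta}$. If $\eps_0$ is small, then $3\delta<c$ and $g(t)$ converges in $\dot H^1$.

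\smallskip
\noindent\textit{The case $a\neq0$.} Suppose that $g(t)\to g_+$ in $\dot H^1$. The energy $\frac12\|g\|_{\dot H^1}^2-\int\mathcal F(u)$ is conserved. It is positive, because the data are small and nonzero and $\dot H^1\subset L^4$. Since $\int\mathcal F(u)\to0$, it follows that $g_+\neq0$. So we can fix $j$ and a non-negative $\chi\in C_c^\infty(\R\setminus\{0\})$ such that
\[
m:=\frac1{16}\iint\chi(v)\,|A_jg_+|^4\,dx\,dv>0 .
\]
Put $p_t=\re P_tg(t)$, a function of $(x,v)$. By \eqref{L4} and \eqref{dens}, for each compact set $I\subset\R\setminus\{0\}$ and each $f\in\dot H^1$,
\begin{equation}\label{abs}
\sum_k\|A_kf\|_{L^2_v(I;L^4_x)}\leq C_I\|f\|_{\dot H^1}.
\end{equation}
So, when we test $e^{ijt/(4|v|)}p_t$ against a function in $C_c^\infty(\R^2\times(\R\setminus\{0\}))$, we may replace $g(t)$ by $g_+$ and pass to the limit term by term. By the Riemann--Lebesgue lemma only one term survives, and $e^{ijt/(4|v|)}p_t\to\frac12A_jg_+$ in the sense of distributions. By lower semicontinuity,
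\begin{equation}\label{low}
\liminf_{t\to+\infty}\iint\chi(v)\,p_t^4\,dx\,dv\geq m .
\end{equation}

Now let $t_1$ be large and take $h=\chi(\vv)g(t_1)\in\Sigma$. Then $P_th=\chi(v)P_tg(t_1)$. By Proposition~\ref{asym} (i), (ii) and \eqref{Sig}, as $t\to+\infty$,
\[
t\int u^3\,\re U(t)h=\iint\chi(v)\,p_t^3\,\re P_tg(t_1)\,dx\,dv+o(1).
\]
By \eqref{L4}, \eqref{Zb} and \eqref{abs}, the last integral differs from $\iint\chi p_t^4$ by at most $C_\chi\eps^3\|g(t)-g(t_1)\|_{\dot H^1}$. We fix $t_1$ so that this is less than $m/2$ for all $t\geq t_1$. Taking imaginary parts in \eqref{test} and using \eqref{low}, we obtain
\[
\liminf_{t\to+\infty}\ \frac ta\,\frac d{dt}\im\langle\sD g(t),h\rangle\geq\frac m2 .
\]
So $\langle\sD g(t),h\rangle$ is unbounded. This is impossible, since $h\in L^2$ and $g(t)$ is bounded in $\dot H^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nostr}]
Let $u$ be a nonzero solution as in Theorem~\ref{scat}, with data in $C_c^\infty$ of norm at most $\eta$ in $\dot H^1\times L^2$. If $u^3$ belonged to $L^1([0,\infty);L^2)$, then $u$ would scatter by \eqref{prof}. So $\|u\|_{L^3([0,\infty);L^6)}=\infty$. The solutions $u_\lambda(t)=\lambda\,u(\lambda t)\circ\delta_\lambda$ have data with the same norm in $\dot H^1\times L^2$, and
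\[
\|u_\lambda\|_{L^3([0,T];L^6)}=\|u\|_{L^3([0,\lambda T];L^6)}\to\infty\qquad\text{as }\lambda\to\infty.\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Final remarks.} Theorem~\ref{global} needs data which are localised and small in $H^3\times H^2$. We do not know whether smallness of the energy alone suffices for the cubic equation. Corollary~\ref{nostr} shows that the Euclidean proof of that statement cannot be adapted.

We do not determine the exponent below which small solutions with $F(u)=|u|^p$ blow up. Theorem~\ref{global} and \cite{PV} place it in $[\frac53,3]$. The cancellation in Lemma~\ref{parity} suggests that it is smaller than $3$, but we have not proved this.

Finally, our proof uses the dilations, so it does not cover the full Laplacian of \cite{FMV}. It also uses the summability in \eqref{L4}, which is particular to the three-dimensional group.

\end{document}
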